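\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}

\title{Projective Path Geometries on All Closed Orientable Three-Manifolds, and Anti-Self-Dual Circle Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed orientable three-manifold carries a projective path geometry, that is, a structure locally modelled on the incidence space of points and geodesics of a connection on a surface. As a consequence, every closed oriented four-manifold with a free circle action admits an anti-self-dual metric of neutral signature. The proof rests on a gluing operation along closed geodesics. Combined with finite covers, it realises enough Dehn surgeries to reach every three-manifold.
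\end{abstract}

\section{Introduction}

By Penrose's nonlinear graviton construction \cite{Penrose}, a conformal structure of signature $(++--)$ is anti-self-dual exactly when it has a three-parameter family of self-dual totally null surfaces, the $\alpha$-surfaces. Families of paths on a surface are a natural source of such structures. Dunajski \cite{Dun} attached a causal structure with $\alpha$-surfaces to any path geometry, and showed that it is conformal only for the lines of the projective plane, where it is the dancing metric of \cite{BHN}. If the paths are the geodesics of a connection, other constructions do give curved anti-self-dual metrics. These are the Einstein metrics of Dunajski and Mettler \cite{DM}, and the metrics with a null Killing vector of Dunajski and West \cite{DW}, generalised by Calderbank \cite{Cal}.

Much less is known about the global question: which closed four-manifolds carry anti-self-dual metrics? In Riemannian signature the equations are elliptic, and Taubes' gluing theorem \cite{Taubes} shows that such manifolds are abundant. In neutral signature the equations are ultrahyperbolic, and that method does not apply. The global twistor correspondence of LeBrun and Mason \cite{LM} treats metrics whose null geodesics are all closed, and these occur only on $S^2\times S^2$ and its quotient by the double antipodal map. The other known compact examples are mostly conformally flat, or live on a short list of complex surfaces; see \cite{DGM,DWs,Petean}.

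In this paper we show that neutral anti-self-dual four-manifolds are at least as varied as three-manifolds. We do so by solving the global existence problem for the underlying path geometries.

\section{Summary of the results}

All objects are of class $C^\infty$, and closed manifolds are connected.

\subsection{Path geometries on three-manifolds}

The incidence space of a family of paths on a surface has two foliations by curves, one obtained by fixing the point and the other by fixing the path. This structure makes sense on any three-manifold \cite{Bryant,Cartan}.

\begin{Definition}
A \emph{path geometry} on a three-manifold $Y$ is a pair of line fields $(V,H)$ which span a contact structure $\xi$. Locally the leaves of $V$ are the points of a surface $\U$, and the leaves of $H$ project to a family of paths in $\U$. The geometry is \emph{projective} if these paths are, locally, unparametrised geodesics of a torsion-free connection.
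\end{Definition}

In suitable local coordinates $V$ is spanned by $\p_m$, and $H$ by $\p_x+m\p_y+F\p_m$. The paths solve $y''=F(x,y,y')$, and the geometry is projective iff $F_{mmmm}=0$. It then determines a projective structure on each local leaf space $\U$.

The basic example is the bundle $S\U$ of oriented tangent directions of an oriented surface with a connection. Here $V$ is tangent to the fibres, and $H$ to the lifts of geodesics. By the \emph{lift} of an oriented immersed curve we always mean the curve of its tangent directions. We co-orient the contact structure of $S\U$ by the left-hand side of each direction.

A contact structure $\xi=\ker\alpha$ orients $Y$ by $\alpha\wedge\dd\alpha$, so a manifold with a path geometry is orientable. Our first result says that this is the only obstruction.

\begin{Theorem}\label{thm3}
Every closed oriented three-manifold $Y$ carries a projective path geometry whose contact structure is co-oriented and induces the given orientation. The geometry can be chosen so that every class in $H^2(Y,\R)$ contains a two-form which annihilates $V$.
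\end{Theorem}

The closest earlier work concerns \emph{flat} path geometries, which are locally isomorphic to the flag manifold of $\RP^2$. Barbot \cite{Barbot} studied them on Seifert manifolds, Falbel and Thebaldi \cite{FT} found one on a cusped hyperbolic manifold, and Falbel and Mion-Mouton \cite{FM} combined them by a surgery along genus two handlebodies. Theorem~\ref{thm3} is false for flat geometries (Remark~\ref{remflat}).

\subsection{Anti-self-dual four-manifolds}

\begin{Theorem}\label{thm4}
Every closed oriented four-manifold with a free circle action admits an invariant anti-self-dual metric of signature $(++--)$. The generator of the action is a null Killing vector.
\end{Theorem}

In particular $Y\times S^1$ is anti-self-dual for every closed orientable $Y$, including every hyperbolic three-manifold and every connected sum. The Riemannian analogue is false. These four-manifolds have signature zero, so a Riemannian anti-self-dual metric on one of them is conformally flat. Already the product of a Heisenberg nilmanifold and a circle has no such metric \cite{Goldman}.

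Locally our metrics belong to the class described in \cite{DW}. What is new is their global existence. All the manifolds in Theorem~\ref{thm4} have Euler characteristic zero, and we obtain no new simply connected examples.

In Section~\ref{sec3} we show that two projective path geometries can be glued along certain closed leaves of $H$, and that any link in $S^3$ can be made of such leaves. In Section~\ref{sec4} we construct solid tori to glue in, and prove Theorem~\ref{thm3}. Theorem~\ref{thm4} is proved in Section~\ref{sec5}.

From now on a \emph{geometry} means a projective path geometry with co-oriented contact structure, and three-manifolds carry the contact orientation.

\section{Saddle knots}\label{sec3}

\subsection{The model and the gluing}

Consider the flat geometry on $\R^3$ given by
\[
V=\langle\p_m\rangle,\qquad H=\langle\p_x+m\p_y\rangle,\qquad \alpha=\dd y-m\,\dd x .
\]
It is preserved, together with its co-orientation, by the commuting maps
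\[
G_s(x,y,m)=\big(e^{s}x,\ e^{-s}y,\ e^{-2s}m\big),\qquad \sigma(x,y,m)=(-x,\,y,\,-m).
\]
For $\ell>0$ the quotient $N_\ell=\{x>0\}/\langle G_\ell\rangle$ is an open solid torus. Its core $\{y=m=0\}$ is a closed leaf of $H$, which we orient by increasing $x$.

\begin{Definition}
A \emph{saddle knot} of period $\ell$ in a geometry is a closed leaf of $H$ with a neighbourhood isomorphic to a neighbourhood of the core of $N_\ell$, the leaf corresponding to the core.
\end{Definition}

On the boundary of a tubular neighbourhood of an oriented Legendrian knot, let $\mu$ denote the positive meridian and $\lambda$ the longitude given by the contact framing. In $N_\ell$ the maps $G_s$ define a circle action preserving $\xi$, so $\lambda$ is the class of its orbits.

\begin{Proposition}\label{glue}
Let $k\subset Y$ and $k'\subset Y'$ be saddle knots of the same period in two closed geometries. Glue their exteriors so that
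\begin{equation}\label{gluing}
\lambda'=\lambda,\qquad \mu'=-\mu .
\end{equation}
The resulting closed manifold carries a geometry which contains $Y\setminus k$ and $Y'\setminus k'$ as open subsets.
\end{Proposition}

\begin{proof}
Put $\rho=(y^4+m^2)^{1/4}$ and $w=x\rho$. Then $\rho\circ G_s=e^{-s}\rho$, so $w$ is invariant under $G_s$. The quotient
\[
W=\{(y,m)\neq(0,0)\}/\langle G_\ell\rangle
\]
inherits a geometry. It is diffeomorphic to $\R\times T^2$ by
\[
\R\times\{\rho=1\}\times\R/\ell\Z\longrightarrow W,\qquad \big(w,(y,m),s\big)\longmapsto G_s(w,y,m).
\]
The sets $\{w<\epsilon\}\subset N_\ell$ form a basis of tubular neighbourhoods of the core. So for small $\epsilon$ the region $\{0<w<\epsilon\}\subset W$ is isomorphic to a tubular neighbourhood of $k$ with $k$ removed. By means of $\sigma$, the region $\{-\epsilon<w<0\}\subset W$ is isomorphic to a tubular neighbourhood of $k'$ with $k'$ removed.

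Attach $Y\setminus k$ and $Y'\setminus k'$ to the neck $\{|w|<\epsilon\}$ by these isomorphisms. The result is the union of the two compact exteriors and $\{|w|\leq\epsilon/2\}$, so it is a closed manifold, and the three geometries agree on overlaps. The map $\sigma$ preserves $s$ and reverses the circle $\{\rho=1\}$, which gives (\ref{gluing}).
\end{proof}

As an operation on manifolds this is the round surgery used in contact topology by Adachi \cite{Adachi}. The point of the proposition is that the equation $F_{mmmm}=0$ survives it exactly.

\subsection{Existence of saddle knots}

Call a finite collection of oriented closed immersed curves in a surface \emph{generic} if its only multiple points are transverse double points.

\begin{Lemma}\label{plumb}
Let $c_1,\dots,c_n$ be a generic collection in $S^2$, and let $\ell_1,\dots,\ell_n>0$. There is a torsion-free connection on $S^2$ for which the lift of each $c_i$ is a saddle knot of period $\ell_i$.
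\end{Lemma}

\begin{proof}
Near each double point choose a chart in which both branches are straight. Fix a Riemannian metric on $S^2$ which is Euclidean in these charts.

Parametrise $c_i$ by $x>0$, with $c_i(e^{\ell_i}x)=c_i(x)$, so that the parametrisation is affine near each double point. Choose a transverse vector field $v_i(x)$ along $c_i$ which points to the left, is constant near each double point, and satisfies $v_i(e^{\ell_i}x)=e^{\ell_i}v_i(x)$. Then
\[
(x,y)\longmapsto\exp_{c_i(x)}\big(y\,v_i(x)\big)
\]
is an orientation-preserving immersion of a neighbourhood of $\{y=0\}$ in the flat affine annulus $\{x>0\}/\big((x,y)\sim(e^{\ell_i}x,e^{-\ell_i}y)\big)$. It is affine near the double points.

If the neighbourhoods are thin, their images overlap only near the double points. There the flat connections agree, so they define a connection near $\bigcup c_i$. Extend it to $S^2$ by a partition of unity. The coordinates $x$, $y$ and the slope $m$ identify a neighbourhood of the lift of $c_i$ with a neighbourhood of the core of $N_{\ell_i}$.
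\end{proof}

Write $S\R^2=\R^2\times\R/2\pi\Z$, with angle coordinate $\theta$. The open subset $B=\R^2\times(-\pi,\pi)$ is diffeomorphic to $\R^3$.

\begin{Lemma}\label{links}
Every link in $B$ is isotopic in $B$ to the lift of a generic collection of plane curves. The contact framing of each component of this lift is odd.
\end{Lemma}

\begin{proof}
Orient the link and take a diagram of it by projecting along $\theta$. Rotate a small disc around each crossing until the direction $\pi$ lies strictly inside the anticlockwise arc from the direction of the upper strand to that of the lower strand. Measured in $(-\pi,\pi)$, the upper strand then has the larger angle. Keeping these directions at the crossings, make the diagram polygonal, with no edge pointing in the direction $\pi$.

Consider a vertex whose edges have angles $\theta_1,\theta_2\in(-\pi,\pi)$. We smooth it so that the angle passes monotonically from $\theta_1$ to $\theta_2$ within $(-\pi,\pi)$. If $|\theta_2-\theta_1|<\pi$ this is the usual rounding of a corner. If $|\theta_2-\theta_1|>\pi$ we continue slightly past the vertex, go round a small loop, and return through the vertex along the outgoing edge. This changes the diagram by a first Reidemeister move. The lift of the resulting curves lies in $B$, and has the original diagram up to such moves.

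The field $\p_\theta$ lies in $\xi$ and is transverse to the lift, so the contact framing of a component is its writhe. Each curve has rotation number zero. By Whitney's formula \cite{Whitney} it therefore has an odd number of self-crossings.
\end{proof}

We shall also need some explicit knots. Let $A$ be the oriented cylinder with coordinates $(a,b)\in\R/\Z\times\R$. On $SA$ we have
\begin{equation}\label{orient}
\alpha=-\sin\theta\,\dd a+\cos\theta\,\dd b,\qquad \alpha\wedge\dd\alpha=-\dd a\wedge\dd b\wedge\dd\theta .
\end{equation}
Let $t$ and $f$ be the classes of the $a$-circle and the $\theta$-circle on the tori $\{b=\mathrm{const}\}$.

\begin{Lemma}\label{curls}
For each $n\in\Z$ there is a generic closed curve in $A$ whose lift $K_n$ is isotopic to a curve of class $f+nt$ on a torus $\{b=\mathrm{const}\}$. Its contact framing is one less than the framing given by this torus.
\end{Lemma}

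\begin{proof}
Parametrise a curve by $\theta\in\R/2\pi\Z$, with
\[
(a'(\theta),b'(\theta))=\Big(|n|+1+\frac{n}{\pi}\cos\theta\Big)(\cos\theta,\sin\theta).
\]
It is immersed and closed, and $a$ increases by $n$ along it. Its lift is an embedded curve of class $f+nt$ on the torus $\{b=b(\theta)\}$, which can be straightened by moving along $\p_b$.

The torus framing is given by $\p_b$, and the contact framing by $-\sin\theta\,\p_a+\cos\theta\,\p_b$. As $\theta$ increases, the second field turns once anticlockwise in the $(a,b)$-plane relative to the first. By (\ref{orient}) this is a left-handed twist. Finally, a small perturbation makes the curve generic, and changes the lift by a Legendrian isotopy.
\end{proof}

By translating in $b$ we can place any finite sequence of these curves in disjoint annuli, in any order. The isotopies of the lemma then have disjoint supports.

\section{Dehn surgery}\label{sec4}

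\subsection{Solid tori}

\begin{Definition}
A rational number $p/q$, in lowest terms, is \emph{realised} if some closed geometry contains a saddle knot whose exterior is a solid torus in which $q\lambda-p\mu$ bounds a disc.
\end{Definition}

Suppose that $p/q$ is realised by a knot of period $\ell$. By Proposition~\ref{glue} we can then perform, on any saddle knot of period $\ell$, the Dehn surgery which makes $p\mu+q\lambda$ bound a disc. We call it the \emph{$p/q$-surgery}. Since Lemma~\ref{plumb} lets us prescribe the periods, realised surgeries can be performed simultaneously on the lifts of any generic collection in $S^2$.

Geometries pull back to finite covers, and each component of the preimage of a saddle knot is a saddle knot.

\begin{Lemma}\label{double}
If $p/q$ is realised and $q$ is even, then $2p/q$ is realised in a double cover.
\end{Lemma}

\begin{proof}
The first homology group of the closed manifold is $\Z/q$, generated by the knot. In the connected double cover the knot has connected preimage, with meridian $\tilde\mu$ covering $\mu$ once and longitude $\tilde\lambda$ covering $\lambda$ twice. Its exterior is a connected double cover of a solid torus, hence a solid torus. The meridian disc lifts to a disc with boundary $(q/2)\tilde\lambda-p\tilde\mu$.
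\end{proof}

Regard $S^2$ as the cylinder $A$ with two points added. Let $D_+=\{b\geq b_+\}$ and $D_-=\{b\leq b_-\}$ be discs around these points, with $b_+-b_-$ as large as we need. Let $k$ be the lift of the circle $\{b=b_++1\}$, traversed with $a$ increasing.

This circle runs anticlockwise around the centre of $D_+$. So the meridians of the solid tori $SD_+$ and $SD_-$ have classes $\pm(t-f)$ and $\pm(t+f)$ respectively. The knot $k$ is a longitude of a torus parallel to $\p(SD_+)$, and its contact framing $\p_\theta$ is tangent to that torus. Hence $SD_+$ is a tubular neighbourhood of $k$, and on its boundary
\begin{equation}\label{lm}
\lambda=t,\qquad \mu=f-t .
\end{equation}
To check the sign of $\mu$, note that $k$ is homologous to $f$ in $SD_+$, and that by (\ref{orient}) the contact orientation is opposite to the product of the base and fibre orientations.

The exterior of $k$ is a solid torus in which $t+f=2\lambda+\mu$ bounds a disc. Thus $-1/2$ is realised.

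Negative coefficients will not be enough, and we obtain positive ones by passing to a cover. The idea comes from the fact that Legendrian surgery can produce contact manifolds with overtwisted finite covers \cite{Gompf}. The proof uses only elementary topology.

\begin{Lemma}\label{positive}
The numbers $3/4$ and $3/2$ are realised.
\end{Lemma}

\begin{proof}
Place the knot $K=K_{-2}$ of Lemma~\ref{curls} between $D_+$ and $D_-$, and orient it so that its class is
\[
\kappa=2t-f=\lambda-\mu .
\]
Let $Y$ be the geometry obtained from $S(S^2)$ by $-1/2$-surgery on $K$, where we also make $k$ a saddle knot.

Let $N$ be the solid torus lying over $\{b\geq b_-\}$. Since $\kappa$ is a longitude of $N$, we can write $N=D^2\times S^1$ with circle fibres of class $\kappa$. After an isotopy $k$ and $K$ are fibres, and the torus framing of $K$ is the product framing. Remove neighbourhoods of these two fibres. What remains is $P\times S^1$, where $P$ is a pair of pants. Its boundary circles are the positive meridians $\mu_k$, $\mu_K$, $\mu_N$, with $\mu_N=\mu_k+\mu_K$ in homology.

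The contact framing of $k$ is $\kappa+\mu_k$, and that of $K$ is $\kappa-\mu_K$. Moreover $t+f=2\kappa+3\mu_N$. So $Y$ is obtained from $P\times S^1$ by attaching solid tori with meridians
\begin{equation}\label{fill}
\mu_k,\qquad 2\kappa-3\mu_K,\qquad 2\kappa+3\mu_N .
\end{equation}

Consider the homomorphism $H_1(P\times S^1)\to\Z/3$ which sends $\kappa$ and $\mu_k$ to $0$, and $\mu_K$ and $\mu_N$ to $1$. It vanishes on the classes (\ref{fill}), so it defines an unbranched triple cover $\widetilde Y\to Y$. The preimage of $P\times S^1$ is $\widetilde P\times S^1$. The surface $\widetilde P$ has three boundary circles $\mu_1,\mu_2,\mu_3$ over $\mu_k$, one circle $m_K$ over $\mu_K$, and one circle $m_N$ over $\mu_N$. Its Euler characteristic is $-3$, so it is a sphere with five holes, and
\[
m_N=m_K+\mu_1+\mu_2+\mu_3 .
\]

Let $k_1$ be the lift of $k$ with meridian $\mu_1$. Its exterior is obtained from $\widetilde P\times S^1$ by attaching solid tori with meridians
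\[
\mu_2,\qquad\mu_3,\qquad 2\kappa-m_K,\qquad 2\kappa+m_N .
\]
Each of these curves meets a fibre once, so the circle fibration extends without exceptional fibres. The exterior is therefore a circle bundle over a disc, that is, a solid torus. In its homology
\[
\mu_1=m_N-m_K=-4\kappa .
\]
The contact framing of $k_1$ is $\lambda_1=\kappa+\mu_1$, so the class which bounds a disc is $\mu_1+4\kappa=4\lambda_1-3\mu_1$. Thus $3/4$ is realised, and so is $3/2$ by Lemma~\ref{double}.
\end{proof}

\begin{Proposition}\label{odd}
Every odd integer $p$ is realised. Moreover, the exterior of the knot can be taken to contain a circle bundle over a disc whose fibres are leaves of $V$ and generate the first homology of the exterior.
\end{Proposition}

\begin{proof}
Let $\kappa$ be the torus framing of $K_n$, so that its contact framing is $\kappa-\mu$. The $3/2$-surgery on $K_n$ has slope $\mu+2\kappa$, and the $3/4$-surgery has slope $-(\mu-4\kappa)$.

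Surgery with slope $\mu+j\kappa$ on a curve in a surface amounts to cutting along the surface and regluing by the $j$-th power of a Dehn twist about the curve. Denote this twist of the torus by $\tau_n$. We can therefore reglue by $\tau_n^2$ and by $\tau_n^{-4}$, and so, using two copies of $K_n$, by $\tau_n^{-2}$.

Place a sequence of copies of $K_0$ and $K_1$ in disjoint annuli between $D_+$ and $D_-$. Make these and $k$ saddle knots, and perform such surgeries on the copies. The exterior of $k$ is still the union of $SD_-$ and a collar. The class which bounds a disc in it is the image of $t+f$ under a word in $\tau_0^{\pm2}$ and $\tau_1^{\pm2}$, and every word can occur.

Use coordinates $(u,v)$ with respect to the basis $(f,f+t)$. Then $t+f=(0,1)$, and the generators act by
\[
(u,v)\mapsto(u\pm2v,v),\qquad (u,v)\mapsto(u,v\pm2u).
\]
If $u$ is even and non-zero and $v$ is odd, one of these moves decreases $|u|+|v|$. Hence, up to sign, the orbit of $(0,1)$ contains every coprime pair with $u$ even and $v$ odd. By (\ref{lm}) the class $2\lambda-p\mu$ has coordinates $(-2-2p,\,2+p)$, which is such a pair. So $p/2$ is realised, and by Lemma~\ref{double} so is $p$.

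The surgeries do not alter the geometry on $SD_-$, which is a deformation retract of the exterior of $k$. Its preimage in the double cover is the required circle bundle over $D_-$.
\end{proof}

\subsection{All three-manifolds}

\begin{proof}[Proof of Theorem \ref{thm3}]
Every closed oriented three-manifold is obtained from $S^3$ by surgery on a link whose framings are all even integers \cite{Kaplan}; see also \cite[Section~5.7]{GS}. Take such a presentation of $Y$, with components $L_i$ and framings $n_i$.

Let $S^3\to S(S^2)\cong\RP^3$ be the double cover, and regard $\R^2$ as an open subset of $S^2$. The set $B\subset S\R^2$ is simply connected, so we can identify it with one of its two lifts to $S^3$. Move the link into $B$. By Lemma~\ref{links} we may assume that it is the lift of a generic collection of curves, with odd contact framings $w_i$. The required surgery slope on $L_i$ is then
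\[
(n_i-w_i)\mu+\lambda .
\]
The integers $n_i-w_i$ are odd, so by Proposition~\ref{odd} they are realised, by knots of some periods $\ell_i$. Lemma~\ref{plumb} gives a connection on $S^2$, and hence a geometry on $S^3$, in which $L_i$ is a saddle knot of period $\ell_i$. Applying Proposition~\ref{glue} to each component gives a geometry on $Y$. Its orientation agrees with that of $S^3$ on the complement of the link, as required.

The group $H_1(Y)$ is generated by the meridians of the $L_i$. These lie on the boundaries of the attached solid tori, so $H_1(Y)$ is also generated by the cores of those solid tori. In each of them take the circle bundle over a disc given by Proposition~\ref{odd}, and pull back a two-form of integral one supported in the interior of the disc. Extended by zero, this is a closed two-form on $Y$. It annihilates $V$, and is Poincar\'e dual to the core up to sign. The classes of these forms span $H^2(Y,\R)$.
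\end{proof}

\begin{Remark}\label{remflat}
One cannot also ask for the dual geometry $(H,V)$ to be projective. By Cartan \cite{Cartan} the geometry would then be flat, and the lens space $L(5,2)$ has no flat path geometry.

Indeed, the developing map would identify its universal cover with the universal cover ${\rm SU}(2)$ of the flag manifold. The holonomy group is finite, so we can conjugate it into ${\rm SO}(3)$. The deck transformations then have the form $q\mapsto q_1qq_2$, with $q_2$ in the quaternion group of order eight. For an element of order five this forces $q_2=\pm1$. The quotient would be $L(5,1)$, which is not homeomorphic to $L(5,2)$.
\end{Remark}

\section{Anti-self-dual circle bundles}\label{sec5}

We first recall the local construction; see \cite{Cal,DW,HSSTZ}. Let $\nabla$ be a torsion-free connection on a surface $\U$. Let $(x^i,\zeta_i)$ be canonical coordinates on $T^*\U$, and put $\vartheta=\zeta_i\dd x^i$. The Riemann extension of Patterson and Walker \cite{PW} is the neutral metric
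\[
g_\nabla=\dd x^i\odot\big(\dd\zeta_i-\Gamma^k_{ij}\zeta_k\,\dd x^j\big).
\]

For an affinely parametrised geodesic $\gamma$ and a constant $c$, consider the surface
\[
\{(\gamma(s),\zeta)\ :\ \zeta(\dot\gamma(s))=c\}\subset T^*\U .
\]
Its tangent plane is spanned by the horizontal lift of $\dot\gamma$ and a vertical covector which annihilates $\dot\gamma$, so it is totally null. As the direction of $\gamma$ varies, these planes fill one of the two families of null planes at each point. By Penrose's criterion (see \cite[Section~3]{LM} for the smooth neutral case), $g_\nabla$ is anti-self-dual. The relevant orientation is that of $\dd\vartheta\wedge\dd\vartheta$, up to a universal sign.

For a one-form $\Upsilon$ on $\U$, let $\nabla+\Upsilon$ denote the projectively equivalent connection with symbols $\Gamma^k_{ij}+\delta^k_i\Upsilon_j+\delta^k_j\Upsilon_i$. For a function $u$ on $\U$, let $R_u(x,\zeta)=(x,e^u\zeta)$. Then
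\begin{equation}\label{change}
g_{\nabla+\Upsilon}=g_\nabla-2\Upsilon\odot\vartheta,\qquad R_u^*g_\nabla=e^u\big(g_\nabla+\dd u\odot\vartheta\big).
\end{equation}
In particular $R_{2u}^*\,g_{\nabla+\dd u}=e^{2u}g_\nabla$.

\begin{proof}[Proof of Theorem \ref{thm4}]
The four-manifold is a principal circle bundle $M\to Y$ over a closed orientable three-manifold. Give $Y$ the geometry of Theorem~\ref{thm3}. We first construct a metric on $Y\times\R$.

The co-oriented line $\xi/V$ identifies small open sets $Y_a\subset Y$ with open sets of rays in $T^*\U_a$, where $\U_a$ is a local leaf space of $V$. Let $C_a\subset T^*\U_a$ be the union of these rays. Choose a positive density $\nu_a$ on $\U_a$, and let $\nabla_a$ be the unique connection in the projective class which preserves it.

Near a point of $Y_a\cap Y_b$ the two leaf spaces are identified by a projective diffeomorphism. If $\nu_b=e^{3u_{ab}}\nu_a$, then $\nabla_b=\nabla_a+\dd u_{ab}$. Glue $C_a$ to $C_b$ by $R_{2u_{ab}}$. The functions $u_{ab}$ add on triple overlaps, so this defines a principal $\R_+$-bundle over $Y$. Such a bundle is trivial, and we write it as $Y\times\R$, with $\p_\phi=\zeta_i\p/\p\zeta_i$.

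By (\ref{change}) the metrics $g_{\nabla_a}$ agree up to positive factors. They define an anti-self-dual conformal class on $Y\times\R$ which is invariant under translation in $\phi$. Choose an invariant metric $g_0$ in this class. Since $\p_\phi$ is null,
\[
g_0=\alpha\odot\dd\phi+h
\]
for a one-form $\alpha$ and a symmetric tensor $h$ on $Y$. Locally $g_0=\Omega\,g_{\nabla_a}$ and $\alpha=\Omega\,\vartheta$, with $\Omega>0$. In particular $\alpha$ is a contact form for $\xi$.

By the second assertion of Theorem~\ref{thm3}, the curvature class of $M\to Y$ contains a closed two-form $\omega$ which annihilates $V$. Choose a connection form $\eta$ on $M$ with curvature $\omega$, and set
\[
g=\alpha\odot\eta+h .
\]
This tensor is invariant, and the generator of the circle action is null for it.

Since $\omega$ is closed and annihilates $V$, it is locally the pull-back of $\dd\beta$ for a one-form $\beta$ on $\U_a$. In a suitable local trivialisation of $M$ we therefore have $\eta=\dd\phi+\beta$. By (\ref{change}),
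\[
g=g_0+\alpha\odot\beta=\Omega\big(g_{\nabla_a}+\beta\odot\vartheta\big)=\Omega\,g_{\nabla_a-\beta/2}.
\]
So $g$ is a neutral metric. It is anti-self-dual for the orientation of $\eta\wedge\alpha\wedge\dd\alpha$, up to a universal sign. Theorem~\ref{thm3} applies to both orientations of $Y$, so we can arrange that this is the given orientation of $M$.
\end{proof}

\begin{Remark}
The geometry on $Y$ also lies at infinity of a curved version of the dancing metric. Dunajski and Mettler \cite{DM} construct a projectively invariant anti-self-dual Einstein metric on a natural affine bundle over $\U$, modelled on $T^*\U$. For the flat projective plane it is the dancing metric.

These bundles pull back to an affine bundle over $Y$. Compactify each fibre by adding its circle of rays. Then $\xi$ defines a section of the boundary, which we extend to a map of $Y\times[0,\epsilon)$ transverse to the boundary. For small $\epsilon$ its projections to the compactified bundles over the $\U_a$ are local diffeomorphisms. The metrics of \cite{DM} therefore pull back to a single anti-self-dual Einstein metric on $Y\times(0,\epsilon)$.
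\end{Remark}

\end{document}
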